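\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\cyl}{\mathcal{C}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A residue proof that the tongues of double standard maps are connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dezotti's theorem that each Arnold tongue of the family
$$f_{a,b}(x)=2x+a-(b/\pi)\sin(2\pi x)$$
is path connected and contains exactly one superattracting parameter.
No quasiconformal mapping is used. The residue theorem and a change of variables
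show that the multiplier of the attracting cycle has no positive local minimum.
\end{abstract}

\maketitle

\section{Introduction}

For $(a,b)\in\R\times[0,1]$, consider the increasing function
$$F_{a,b}(X)=2X+a-\frac b\pi\sin(2\pi X).$$
It induces a mapping $f_{a,b}$ of the circle $\T=\R/\Z$, which depends on $a$ only
modulo $1$. These are the double standard maps of Misiurewicz and Rodrigues
\cite{MR1}, \cite{MR2}, written with the sign convention of \cite{De}.
The limit of $2^{-n}F_{a,b}^{\circ n}$ induces the monotonic semiconjugacy
$\phi_{a,b}$ from $f_{a,b}$ to the doubling map $D:x\mapsto 2x \bmod 1$.

The same formula defines a holomorphic self-map of the cylinder $\cyl=\C/\Z$, which
we also call $f_{a,b}$. (In the coordinate $e^{2\pi iz}$, it is the map $g_{a,b}$ of
\cite{De}.) Basins of attraction are always taken in $\cyl$, and superattracting
cycles count as attracting. The circle carries at most one attracting cycle. When it
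carries one, exactly one point of the cycle lies in the same component of the basin as
the critical points (see proposition \ref{fatou}). We call it the distinguished point.

\begin{defn}
The tongue $T_\tau$ of type $\tau$ consists of those $(a,b)\in\T\times[0,1]$ for which
$f_{a,b}$ has an attracting cycle in $\T$ whose distinguished point is sent to $\tau$
by $\phi_{a,b}$.
\end{defn}

\begin{rem}
If $F_{a,b}^{\circ p}(X)=X+k$ with $k\in\Z$, then
$F_{a,b}^{\circ np}(X)=X+k(2^{np}-1)/(2^p-1)$ for all $n$, so that
\begin{equation}\label{type}
\phi_{a,b}(X \bmod 1)=\frac{k}{2^p-1} \bmod 1.
\end{equation}
The numbers of this form are the periodic points of $D$. We need no other
information on $\phi_{a,b}$.
\end{rem}

The following theorem is due to Dezotti \cite{De}, and answers a question of \cite{MR2}.

\begin{thm}\label{main}
Let $\tau$ be a periodic point of $D$. Exactly one parameter
$(a_\tau,b_\tau)\in T_\tau$ has a superattracting cycle. It satisfies $b_\tau=1$, and
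every point of $T_\tau$ is joined to it by a continuous path in $T_\tau$.
\end{thm}

\begin{cor}
Every tongue is connected.
\end{cor}

In \cite{De} the path comes from a quasiconformal deformation. This calls for the
measurable Riemann mapping theorem with parameters, for a rigidity statement which
brings the deformed map back into the family, and for a study of the regularity and
the landing of the path. Banerjee, Bhattacharyya and Mukherjee \cite{BBM} extended that
construction to uniformize the interior of a tongue.

We do not construct the path. A tongue is open, so it is enough to find a
superattracting parameter in each of its components, and we find one by minimizing the
multiplier. This takes a first order computation at a single parameter. The proof is
self-contained up to textbook analysis. It does not give the quasiconformal
conjugacies which \cite{De} obtains on the way to the theorem.

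Section \ref{general} checks that the tongues are well defined and open. Section
\ref{deformation} contains the main step, lemma \ref{key}. The theorem is deduced in
section \ref{path}.

\section{Acknowledgements}

The mechanism of section \ref{deformation} is Thurston's contraction principle for
quadratic differentials, extended to multiple poles by Epstein \cite{Ep}. Our function
$Q$ and formula \eqref{push} are analogues of a function and an identity of Levin, who
used them to reprove the Douady--Hubbard--Sullivan multiplier theorem \cite{Le1} and
later extended them to rational maps \cite{Le2}. For the present family, the closest
work is that of Banerjee, Buff, Canela and Epstein \cite{BBCE}, who applied the
principle at the parabolic tips of the tongues. Proposition \ref{fatou} is known
\cite{MR1}, \cite{De}, and its proof is a form of Fatou's classical argument.
Section \ref{centre} uses monotonicity in $a$, as do \cite{MR2} and \cite{De}.

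What is added here is the reduction to a minimum of the multiplier, and a direct route
to the contraction inequality. That route produces no terms at the critical points,
needs no infinite sum over preimages, and covers the boundary $b=1$.

\section{General properties of $f_{a,b}$}\label{general}

Write $f=f_{a,b}$, so that
$$f'(z)=2-2b\cos(2\pi z).$$
Suppose that $f$ has an attracting cycle $(x_j)_{j\in\Z/p\Z}$ in $\T$, with exact
period $p$ and multiplier $\lambda$, where $x_{j+1}=f(x_j)$. On the circle
$f'\geq 2-2b\geq0$, hence $0\leq\lambda<1$ and $b>1/2$. The critical points of $f$ are
$c_b=\frac{i}{2\pi}\arcosh(1/b)$ and its complex conjugate. They lie on the circle only
when $b=1$. In that case $c_b=0$ and $f'(0)=f''(0)=0$.

The basin of the cycle is the disjoint union of the open sets
$\{z: f^{\circ np}(z)\to x_j\}$. Let $U_j$ be the component of the basin containing
$x_j$. These $p$ components are distinct, and $f(U_j)\subset U_{j+1}$.

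\begin{prop}\label{fatou}
One of the $U_j$ contains all the critical points. In particular $f$ has no other
attracting cycle in $\T$.
\end{prop}

\begin{proof}
Each $U_j$ is invariant under complex conjugation, so it is enough to find one
critical point in $\bigcup U_j$. Suppose there is none. Then $\lambda>0$.

We claim that a smooth path $\gamma:[0,1]\to U_{j+1}$ can be lifted by $f$, starting
from any preimage of $\gamma(0)$ in $U_j$. A partial lift stays in the basin, hence in
$U_j$, where $f$ is locally invertible. So we only have to extend to $t_0$ a lift
$z(t)$ defined on $[0,t_0)$. We have $z'=\gamma'/f'(z)$, and $|f'|\geq1$ outside a
compact subset of $\cyl$. Thus $z(t)$ is bounded, and accumulates at some $z_*$ as
$t\to t_0$. Since $f(z_*)=\gamma(t_0)$, the point $z_*\in\overline{U_j}$ is in the
basin, hence in $U_j$. The local inverse of $f$ at $z_*$ extends the lift.

Take a small disk $\Delta\subset U_0$ with centre $x_0$ and radius $r$. By the claim
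and the monodromy theorem, the inverse branch of $f^{\circ np}$ fixing $x_0$ is defined
on all of $\Delta$. It is injective, so it lifts to a univalent function
$h_n:\Delta\to\C$ whose image contains no two points differing by $1$. But by Koebe's
one-quarter theorem this image contains a disk of radius
$r|h_n'(x_0)|/4=r\lambda^{-n}/4$. This is absurd for large $n$.
\end{proof}

\begin{prop}\label{open}
Each $T_\tau$ is open in $\T\times[0,1]$. On $T_\tau$, the period $p$ is locally
constant and the multiplier $\lambda$ is a smooth function of $(a,b)$.
\end{prop}

\begin{proof}
Let $(a,b)\in T_\tau$, with distinguished point $x_0$. By the implicit function
theorem, the cycle moves smoothly with the parameter, keeps its period and stays
attracting. The integer $k$ in \eqref{type} varies continuously, so it is constant. It
remains to see that the continuation of $x_0$ is still distinguished.

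Take a small closed disk $\Delta$ centred at $x_0$ on which $|(f^{\circ p})'|<1$, and a
compact connected set $\Gamma\subset U_0$ containing $\Delta$ and a neighbourhood of
$c_b$. Then $f^{\circ p}$ contracts $\Delta$ into its interior, and some $f^{\circ np}$
sends $\Gamma$ into this interior. Both properties persist for nearby parameters
$(a',b')$. Hence $\Gamma$ lies in a single component of the new basin, and it contains
both $c_{b'}$ and the continuation of $x_0$.
\end{proof}

\section{Infinitesimal deformation}\label{deformation}

\begin{lem}\label{key}
If $\lambda:T_\tau\to[0,1)$ has a local minimum at $(a,b)$, then $\lambda(a,b)=0$.
\end{lem}

Throughout this section we assume the contrary. Since $b>1/2$, this gives
\begin{equation}\label{hyp}
0<\lambda<1,\qquad \partial_a\lambda=0,\qquad\text{and either } b=1
\text{ or } \partial_b\lambda=0.
\end{equation}
We encode the variation of $\lambda$ in a meromorphic function $Q$ with poles on the
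cycle, and then show that $Q$ vanishes identically.

\subsection{Variation of the multiplier}

Let $u$ be a holomorphic function near the cycle. When $f$ is replaced by
$f+\varepsilon u$, the velocities $\xi_j$ of the points $x_j$ at $\varepsilon=0$ satisfy
\begin{equation}\label{speed}
\xi_{j+1}=f'(x_j)\,\xi_j+u(x_j),\qquad j\in\Z/p\Z.
\end{equation}
This linear system has a unique solution because $\lambda\neq1$. The logarithmic
derivative of $\lambda=\prod f'(x_j)$ with respect to $\varepsilon$ is
\begin{equation}\label{L0}
L_0(u)=\sum_j\frac{u'(x_j)+f''(x_j)\,\xi_j}{f'(x_j)}.
\end{equation}
In particular $L_0(1)=\partial_a\lambda/\lambda$ and
$L_0(\sin2\pi z)=-\pi\,\partial_b\lambda/\lambda$.

If $b<1$, let $P$ be the cycle and put $L=L_0$. If $b=1$, the critical point $0$ is not
on the cycle. We then let $P$ be the cycle together with $0$, and put
$L(u)=L_0(u)+\kappa u'(0)$, where $\kappa=-L_0(\sin 2\pi z)/(2\pi)$. In both cases
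\eqref{hyp} gives $L(1)=L(\sin2\pi z)=0$, and there are constants $\alpha_x,\beta_x$
such that
$$L(u)=\sum_{x\in P}\bigl(\alpha_x u(x)+\beta_x u'(x)\bigr),
\qquad \beta_{x_j}=\frac1{f'(x_j)}.$$

\begin{lem}\label{invariance}
For every function $v$ holomorphic near $P\cup f(P)$, we have $L(v\circ f)=L(f'v)$.
Moreover $L$ vanishes on $1$, $e^{2\pi iz}$ and $e^{-2\pi iz}$.
\end{lem}

\begin{proof}
Put $u=v\circ f-f'v$, so that $u'=f'\cdot(v'\circ f-v')-f''v$. The solution of
\eqref{speed} is $\xi_j=v(x_j)$, and \eqref{L0} becomes
$$L_0(u)=\sum_j\bigl(v'(x_{j+1})-v'(x_j)\bigr)=0.$$
If $b=1$, then also $u'(0)=0$, since $f'(0)=f''(0)=0$. Thus $L(u)=0$ in both cases.

Taking $v=1$ gives $L(1)=2L(1)-2bL(\cos2\pi z)$. So $L$ vanishes on $\cos2\pi z$, as
well as on $1$ and $\sin2\pi z$.
\end{proof}

\subsection{Residues}

The function $K(z)=\pi\cot(\pi z)$ has a single pole in $\cyl$. This pole is simple,
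lies at $0$ and has residue $1$, and $K$ is bounded away from it. Let $R(z)$ be the
value of $L$ on the function $x\mapsto K(z-x)$, and let $Q=f'R$. Explicitly,
$$R(z)=\sum_{x\in P}\bigl(\alpha_xK(z-x)-\beta_xK'(z-x)\bigr).$$
The polar part of $R$ at $x\in P$ is $\alpha_x/(z-x)+\beta_x/(z-x)^2$. Therefore
\begin{equation}\label{res}
L(u)=\sum_{x\in P}\Res_x(Ru)
\end{equation}
for every $u$ holomorphic near $P$. The function $Q$ has a double pole at each $x_j$.
It has no other pole, because $f'$ has a double zero at $0$ when $b=1$.

For $\pm\Im(z-x)>0$, the geometric series gives
$$K(z-x)=\mp\pi i\Bigl(1+2\sum_{n\geq1}e^{\pm2\pi in(z-x)}\Bigr).$$
Apply $L$ in the variable $x$. By lemma \ref{invariance}, the constant term and the
term $n=1$ disappear. Hence, as $|\Im z|\to\infty$,
\begin{equation}\label{decay}
R(z)=O\bigl(e^{-4\pi|\Im z|}\bigr),\qquad Q(z)=O\bigl(e^{-2\pi|\Im z|}\bigr).
\end{equation}
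We write $dA$ for the Euclidean area on $\cyl$.

\begin{lem}\label{contraction}
For every Borel set $B\subset\cyl$,
$$\int_B|Q|\,dA\leq\int_{f^{-1}(B)}|Q|\,dA.$$
\end{lem}

\begin{proof}
By monotone convergence, we may assume that $B$ is bounded. Fix $y>0$ and let
$S_y=\{z\in\cyl:|\Im z|<y\}$. Let $w$ be a point which is neither a critical value nor
in $P\cup f(P)\cup f(\partial S_y)$. This excludes a set of zero area. Put
$v(z)=K(w-z)$. We apply the residue theorem twice, using \eqref{res} each time.

First, $Qv=R\cdot f'v$ tends to $0$ at both ends of $\cyl$, so its residues add up to
$0$. Those on $P$ contribute $L(f'v)$, and the one at $w$ is $-Q(w)$. With lemma
\ref{invariance}, this gives
$$Q(w)=L(f'v)=L(v\circ f).$$

Next, integrate $R\cdot(v\circ f)$ over $\partial S_y$. The residues on $P$ contribute
$L(v\circ f)=Q(w)$. The others come from the finitely many solutions $z\in S_y$ of
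$f(z)=w$, and are equal to $-R(z)/f'(z)=-Q(z)/f'(z)^2$. Thus
\begin{equation}\label{push}
Q(w)=\sum_{\substack{z\in S_y\\ f(z)=w}}\frac{Q(z)}{f'(z)^2}
+\frac1{2\pi i}\int_{\partial S_y}R(z)\,K\bigl(w-f(z)\bigr)\,dz.
\end{equation}

Since $|K|$ is the sum of a bounded function and an integrable function, there is a
constant $M$ such that $\int_B|K(w-\zeta)|\,dA(w)\leq M$ for all $\zeta\in\cyl$. Take
absolute values in \eqref{push} and integrate over $w\in B$. The Jacobian of $f$ is
$|f'|^2$, so the change of variables $w=f(z)$ and Fubini's theorem yield
$$\int_B|Q|\,dA\leq\int_{f^{-1}(B)\cap S_y}|Q|\,dA
+\frac M{2\pi}\int_{\partial S_y}|R(z)|\,|dz|.$$
The boundary $\partial S_y$ has length $2$. By \eqref{decay}, the last term tends to
$0$ as $y\to\infty$.
\end{proof}

\subsection{Back to the attracting cycle}

Choose radii $r_j>0$, $j\in\Z/p\Z$, with $r_{j+1}=\lambda^{-1/p}f'(x_j)\,r_j$. Let $N$
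be the union of the open disks with centres $x_j$ and radii $r_j$. Since $\lambda<1$,
we have $f'(x_j)r_j<r_{j+1}$. After multiplying all the radii by a small constant, we
therefore have $\overline N\subset f^{-1}(N)$.

Lemma \ref{contraction} with $B=\cyl\setminus N$ reads
$$\int_{\cyl\setminus N}|Q|\,dA\leq\int_{\cyl\setminus f^{-1}(N)}|Q|\,dA.$$
Both integrals are finite, by \eqref{decay} and because the poles of $Q$ lie in $N$.
The domain on the right is contained in the domain on the left, and their difference
contains the nonempty open set $f^{-1}(N)\setminus\overline N$. So $Q$ vanishes on this
open set, and hence identically. But $Q$ has a pole at $x_0$. This contradiction proves
lemma \ref{key}. \qed

\section{Path}\label{path}

We now prove theorem \ref{main}. Fix a periodic point $\tau$ of $D$.

\subsection{Reaching multiplier $0$}\label{reach}

Let $W$ be a connected component of $T_\tau$. By proposition \ref{open}, it is open in
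$\T\times[0,1]$, hence path connected, and the period $p$ is constant on it. Let
$m=\inf_W\lambda<1$.

Take $(a_n,b_n)\in W$ with $\lambda(a_n,b_n)\to m$, and let $z_n\in\T$ be a point of
the corresponding attracting cycle. Along a subsequence, $(a_n,b_n,z_n)$ converges to
some $(a,b,z)$, and
$$f_{a,b}^{\circ p}(z)=z,\qquad (f_{a,b}^{\circ p})'(z)=m<1.$$
So $(a,b)$ belongs to a tongue. The tongues are open and disjoint, so this tongue is
$T_\tau$. As $W$ is closed in $T_\tau$, we get $(a,b)\in W$, and $\lambda(a,b)=m$ by
continuity. Lemma \ref{key} now gives $m=0$.

Thus every point of $T_\tau$ is joined by a path in $T_\tau$ to a parameter with a
superattracting cycle.

\subsection{The superattracting parameter}\label{centre}

A cycle in $\T$ is superattracting if and only if $b=1$ and the cycle contains $0$. In
that case $0$ is its distinguished point.

For $a\in\R$ and $q\geq1$, put $G_q(a)=F_{a,1}^{\circ q}(0)$. Then $G_1(a)=a$ and
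$G_{q+1}(a)=F_{0,1}(G_q(a))+a$, so by induction
$$G_q'\geq1,\qquad G_q(a+1)=G_q(a)+2^q-1.$$
In particular $G_q$ is a bijection of $\R$. Write $\tau=k/(2^q-1)$ and let $a_\tau$
solve $G_q(a_\tau)=k$. Then $0$ is periodic for $f_{a_\tau,1}$, and
$(a_\tau,1)\in T_\tau$ by \eqref{type}.

Suppose that $(a,1)\in T_\tau$ also has a superattracting cycle, and let $n$ be a
common period of $0$ for the two maps. By \eqref{type}, the integers $G_n(a)$ and
$G_n(a_\tau)$ are congruent modulo $2^n-1$. Adding a suitable integer to $a$ makes them
equal, and then $a=a_\tau$.

So $(a_\tau,1)$ is the only superattracting parameter of $T_\tau$, and all the paths of
section \ref{reach} end there. Theorem \ref{main} is proved. \qed

\section{Open questions}

The order of contact at the tips of the tongues, left open in \cite{MR2} and \cite{De},
was determined in \cite{BBCE}. The argument above suggests a different question. Lemma
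\ref{key} is a statement about finitely many points of the circle, yet its proof uses
preimages throughout the cylinder. We do not know whether it has a short proof which
stays on the circle.

\end{document}
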